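\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ba}{\mathbb A}
\newcommand{\bc}{\mathbb C}
\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bbq}{\overline{\mathbb Q}}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\HH}{\mathrm H}
\newcommand{\Ta}{\mathrm{Ta}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mkf}{M_{K_f}}
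\newcommand{\tmkf}{\widetilde M_{K_f}}
\newcommand{\KM}{\varphi_{\mathrm{KM}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Tate Classes on Siegel 3-folds through Modular Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qiu's theorem that special cycles and boundary cycles span the Tate classes of degree 2 and 4 on a Siegel modular 3-fold. The proof uses no classification of cuspidal representations of $\GSp_4$. A $3\times3$ Gram determinant shows that a cuspidal class orthogonal to the special divisors has degree zero on every special curve. Restriction to products of modular curves shows that a Tate class with this property vanishes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

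For a variety $X$ over a number field, let $\Ta^i(X)$ be the space of classes in $\HH^{2i}(X_{\bbq},\bq_\ell(i))$ that are fixed by an open subgroup of the Galois group. When $X$ is smooth and projective, these Tate classes are conjectured to be algebraic. On a Shimura variety one can ask whether the Shimura subvarieties already account for them. Ramakrishnan \cite{Rama90} posed this question for classes defined over abelian extensions of the reflex field, following the work of Harder, Langlands and Rapoport \cite{HLR86} on Hilbert modular surfaces.

For Siegel 3-folds the answer is known. Let $K_f\subset\GSp_4(\ba_f)$ be a neat compact open subgroup and $\mkf$ the Siegel 3-fold of that level. Let $\tmkf$ be a smooth projective toroidal compactification over $\bq$ with normal crossing boundary, and let $B_1,\dots,B_m$ be the geometric components of the boundary. Write $\SC^i(\mkf)$ for the group generated by the special cycles of codimension $i$, and $\overline Z$ for the closure of a cycle $Z$. Our purpose is to reprove the following theorem, \cite[Thm.~1]{Qiu}.

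\begin{theorem}\label{main}
Let $Z$ run over the special divisors and $C$ over the special curves of $\mkf$.
\begin{itemize}
\item[(1)] $\CH^1(\mkf\otimes\bbq)\otimes\bq=\SC^1(\mkf)\otimes\bq$.
\item[(2)] The classes $[\overline Z]$ and $[B_i]$ span $\Ta^1(\tmkf)$.
\item[(3)] The classes $[\overline C]$, $[B_i\cdot B_j]$ and $[\overline Z\cdot B_i]$ span $\Ta^2(\tmkf)$.
\item[(4)] Modulo homological equivalence, $\SC^2(\mkf)$ spans $\CH^2(\mkf\otimes\bbq)\otimes\bq$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{Qiu}, the cycle $Z$ in $\overline Z\cdot B_i$ is printed as a member of $\SC^2$. For reasons of dimension it is a divisor, as in the proof given there.
\end{remark}

The essential statement concerns the open variety.

\begin{theorem}\label{open}
On every geometric component $X$ of $\mkf$, the special divisors span $\Ta^1(X)$.
\end{theorem}

Let $x$ be a Tate class orthogonal to all special divisors. We show in three steps that $x=0$.
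\begin{itemize}
\item[Step 1.] The class $x$ is cuspidal, because products of modular curves span the non-cuspidal part of $\HH^{1,1}$. This comes down to one modular symbol.
\item[Step 2.] The degrees of $x$ on special curves are the Fourier coefficients of a holomorphic Siegel modular form of genus two. The orthogonality makes it a cusp form. But its theta kernel lies in the image of the raising operators, and so is orthogonal to holomorphic cusp forms. Hence all the degrees vanish.
\item[Step 3.] On a product of modular curves, $x$ is now a Tate class orthogonal to all modular correspondences. Only forms with complex multiplication can then occur in it, and the product formula for a quadratic character excludes these.
\end{itemize}

The earlier proofs known to us begin by showing that the cuspidal representations in $\HH^{1,1}$ are theta lifts from $\widetilde{\SL}_2$. Qiu \cite{Qiu} and, for the Picard group, He and Hoffman \cite{HH12} take this from Weissauer's classification \cite{Weiss92}, which rests on the theory of the Saito--Kurokawa lifting \cite{PS83}. Bergeron, Li, Millson and Moeglin \cite{BLMM17}, who treat all signatures $(n,2)$, deduce it from Arthur's classification. One must then pass from theta lifts to cycles. Qiu does so with Waldspurger packets and an archimedean period relation, and the others with the Kudla--Millson theory and Howe's results on the oscillator representation. Steps 2 and 3 replace both the classification and this passage, and the only cuspidal representations they analyze are those of $\GL_2$. Weissauer's theorem \cite{Weiss88} that $\Ta^1$ is algebraic, an input in \cite{Qiu}, is recovered as well. The main results that we quote are stated in Section~\ref{notation}.

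Several ideas have precedents. Step 1 is a classical form of the period computation in \cite[\S6]{Qiu}. The raising identity of Step 2 has an analogue in signature $(1,2)$, used by Bruinier and Funke \cite{BF06}. In Step 3, restriction to modular surfaces goes back to \cite{Weiss88}, and the averaging argument for its injectivity is Venkataramana's \cite{Venk01}. Lemma~\ref{cm} is a variant of Ribet's description of the endomorphisms of modular Jacobians \cite{Ribet80}. The final argument combines the reducibility of CM representations on $\SL_2$ \cite{LL79} with spectral projections in the manner of Howe \cite{Howe81}. We have not seen Step 2, or this way of excluding the CM classes, elsewhere.

\section{Notations}\label{notation}

We fix an isomorphism $\bbq_\ell\cong\bc$ and a basis of $\bq_\ell(1)$, and thereby let Galois groups act on cohomology with complex coefficients. For a finite set $S$ of primes, write $\ba_f=\bq_S\times\ba_f^S$.

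\subsection{Siegel 3-folds and special cycles}

Put $G=\Sp_4$, with symplectic basis $e_1,e_2,f_1,f_2$ and Siegel parabolic subgroup $P=\GL_2\ltimes\Sym_2$. The geometric components of the $\mkf$ are quotients $X_\Gamma=\Gamma\backslash\fH_2$ of the Siegel half space by neat congruence subgroups of $G(\bq)$. Let $\kappa$ be the invariant K\"ahler form representing the Hodge line bundle.

We have $G=\mathrm{Spin}(V)$ for a rational quadratic space $V$ of signature $(3,2)$, and $\fH_2$ is the space of negative planes in $V_\br$. The planes orthogonal to a positive definite subspace $V_0\subset V$ form a subdomain $D_{V_0}$ of codimension $\dim V_0$. Its image in $X_\Gamma$ is a \emph{special divisor} if $\dim V_0=1$ and a \emph{special curve} if $\dim V_0=2$.

One such subdomain is the set $\Delta=\fH\times\fH$ of diagonal matrices, on which $\SL_2\times\SL_2\subset G$ acts. The images of its $G(\bq)$-translates are the \emph{split divisors}. The graph in $\Delta$ of an element of $\GL_2(\bq)^+$ maps onto a special curve.

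\subsection{The second cohomology}\label{h2}

Since $\HH^1(X_\Gamma,\bc)=0$, the group $\CH^1(X_\Gamma)\otimes\bq$ injects into $\HH^2(X_\Gamma,\bq)$. The latter is pure of weight two and agrees with $L^2$-cohomology, compatibly with Hodge types (\cite{Weiss88}, \cite[\S13]{Weiss92}; see also \cite[\S\S4--5]{HH12}). Thus each class has a unique square-integrable harmonic representative, and for a toroidal compactification $\widetilde X$ as above there is an exact sequence
\begin{equation}\label{gysin}
\textstyle\bigoplus_i\bq[B_i]\longrightarrow\HH^2(\widetilde X,\bq)\longrightarrow\HH^2(X_\Gamma,\bq)\longrightarrow0.
\end{equation}

The space $\cH=\varinjlim_\Gamma\HH^2(X_\Gamma,\bc)$ is an admissible unitary $G(\ba_f)$-module. Let
\[
\cS_s\subset\cS\subset\cT
\]
be the submodules spanned by the split divisors, the special divisors and the Tate classes. By push-forward, $\cS^\Gamma$ is spanned by the special divisors of $X_\Gamma$. Let $\cH_!$ be the submodule of classes that have a compactly supported representative.

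Using harmonic representatives, define an invariant Hermitian form on $\cH^{1,1}$ by
\[
(x,y)=c_\Gamma\int_{X_\Gamma}x\wedge\bar y\wedge\kappa,\qquad c_\Gamma^{-1}=\int_{X_\Gamma}\kappa^3.
\]
It is negative definite on $\kappa^\perp$, which consists of the primitive harmonic forms. If $\eta$ is a compactly supported representative of $x$ and $Z$ is a divisor, then
\begin{equation}\label{period}
(x,[Z])=c_\Gamma\int_Z\eta\wedge\kappa,\qquad (x,\kappa)=c_\Gamma\int_{X_\Gamma}\eta\wedge\kappa^2.
\end{equation}

\subsection{The residual spectrum}

By Kim \cite{Kim95}, the residual spectrum of $G(\ba)$ attached to $P$ is the multiplicity-free sum of the Langlands quotients $J(\tau)$ of $\mathrm{Ind}_P^G(\tau|\det|^{1/2})$. Here $\tau$ is cuspidal on $\mathrm{PGL}_2(\ba)$ and $L(\frac12,\tau)\ne0$. The constant terms of $J(\tau)$ along $P$, restricted to $\GL_2(\ba)$, lie in $\tau|\det|$. The other nontrivial residual representations are Langlands quotients from the Klingen parabolic or have singular infinitesimal character.

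By \cite{VZ84}, only one nontrivial unitary representation of $G(\br)$ has $\HH^{1,1}\neq0$. It is the quotient $J(\tau_\infty)$ for the discrete series $\tau_\infty$ of weight 4, and its $\HH^{1,1}$ is a line. Hence there is an orthogonal decomposition
\begin{equation}\label{decomp}
\cH^{1,1}=\cH^{1,1}_{\mathrm{cusp}}\oplus\bc\kappa\oplus\bigoplus_\tau\cR_\tau,\qquad \cR_\tau\cong J(\tau)_f,
\end{equation}
where $\tau$ has weight 4 and $L(\frac12,\tau)\neq0$. The $\cR_\tau$ are irreducible, nontrivial and pairwise non-isomorphic. About the cuspidal summand we use only that it lies in $\cH_!$ \cite{Borel81}.

\subsection{Theta series}\label{theta}

Let $G'$ be the metaplectic cover of $\Sp_4(\br)$, acting on Schwartz functions on $V_\br^2$ by the Weil representation. The Kudla--Millson form $\KM$ is a closed 4-form on $\fH_2$ with values in these Schwartz functions. A $\Gamma$-invariant Schwartz function $\varphi$ on $V(\ba_f)^2$ gives a theta series $\theta(\KM\otimes\varphi)$. It is a function on $G'$ with values in 4-forms on $X_\Gamma$.

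Let $\eta$ be a compactly supported closed 2-form on $X_\Gamma$. By \cite{KM90} (see also \cite[Thm.~3.1]{Kudla04}),
\[
F_\varphi=\int_{X_\Gamma}\theta(\KM\otimes\varphi)\wedge\eta
\]
is the function on $G'$ attached to a holomorphic Siegel modular form of weight $\frac52$. Its $T$-th Fourier coefficient is
\begin{equation}\label{coefficient}
\sum_v\varphi(v)\int_{\Gamma_v\backslash D_v}\eta\wedge(-\kappa)^{2-\operatorname{rank}T}.
\end{equation}
Here $v$ runs over the $\Gamma$-orbits of pairs in $V^2$ with Gram matrix $T$ and positive definite span, and $D_v$ is the subdomain of that span.

We also need two formulas from \cite{KM90}; see \cite[Appendix A]{FM06} for the model. Let $\fp^+$ and $\fp^-=\overline{\fp^+}$ be the raising and lowering operators of $G'$, so that $\fp^-$ kills holomorphic modular forms. At any point of $\fH_2$, the Fock model is the polynomial ring in variables $z_{\alpha j}$ and $z_{\mu j}$, with $\alpha\in\{1,2,3\}$, $\mu\in\{4,5\}$, $j\in\{1,2\}$. There are constants $c,c'$, a coframe $\omega_{\alpha\mu}$ at that point, and elements $R_{jk}\in\fp^+$ such that
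\begin{equation}\label{fock}
\KM=c\bigwedge_{\mu,j}\Big(\sum_\alpha z_{\alpha j}\,\omega_{\alpha\mu}\Big),\qquad
R_{jk}=\sum_\alpha z_{\alpha j}z_{\alpha k}+c'\sum_\mu\frac{\partial^2}{\partial z_{\mu j}\partial z_{\mu k}}.
\end{equation}

\subsection{Modular curves}\label{curves}

Let $Y$ be the tower of modular curves of $\GL_2$ over $\bq$. As a module for $\GL_2(\ba_f)\times\Gal(\bbq/\bq)$, its interior cohomology is
\[
\HH^1_!(Y)=\bigoplus_\sigma\sigma_f\otimes\rho_\sigma,
\]
where $\sigma$ runs over the cuspidal representations of weight 2. Each $\rho_\sigma$ is irreducible of dimension two, and either factor determines $\sigma$. Let $E$ be a number field. By \cite[\S4]{Ribet77}, $\rho_\sigma$ stays irreducible on $\Gal(\bbq/E)$ unless $\sigma\cong\sigma\otimes\chi_k$ for the quadratic character $\chi_k$ of an imaginary quadratic field $k\subset E$. In that case we say that $\sigma$ has \emph{CM in $E$}. On a product of smooth projective curves, Tate classes of degree two are algebraic \cite{Faltings83}.

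Let $\cE$ be the interior $\HH^1$ of the neutral component of $Y$. It consists of the weight 2 cusp forms of all levels and their conjugates. By \eqref{gysin}, restriction to $\Delta$ gives a map
\[
r:\cH\longrightarrow\cE\otimes\cE.
\]
It is $\SL_2(\ba_f)^2$-equivariant and preserves Hodge types and Tate classes.

\section{Cycle classes and proof of Theorem \ref{main}}

The three steps are the following propositions, proved in Sections \ref{s1}, \ref{s2} and \ref{s3}.

\begin{proposition}\label{split}
$\cS_s=\bc\kappa\oplus\bigoplus_\tau\cR_\tau$.
\end{proposition}

\begin{proposition}\label{transfer}
Let $\eta$ be a compactly supported closed 2-form on $X_\Gamma$. Suppose that $\int_{X_\Gamma}\eta\wedge\kappa^2=0$ and that $\int_Z\eta\wedge\kappa=0$ for all special divisors $Z$. Then $\int_C\eta=0$ for all special curves $C$.
\end{proposition}

\begin{proposition}\label{detect}
\emph{(i)} $\cT\subset\cH^{1,1}$.

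\emph{(ii)} Suppose that $x\in\cT$ has a compactly supported representative $\eta$ on $X_\Gamma$ with $\int_C\eta=0$ for all special curves $C$. Then $x=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{open}]
By Proposition \ref{detect}(i), the form $(\ ,\ )$ is defined on $\cT$. If $\cS^\Gamma\neq\cT^\Gamma$, some nonzero $x\in\cT^\Gamma$ is orthogonal to $\cS^\Gamma$, and hence to $\cS$. By Proposition \ref{split} it is cuspidal, so it has a compactly supported representative $\eta$. By \eqref{period}, Proposition \ref{transfer} applies to $\eta$. Proposition \ref{detect}(ii) now gives $x=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work on one geometric component $X\subset\widetilde X$. Part (1) follows from Theorem \ref{open} and the injectivity of the cycle map. Part (2) follows from Theorem \ref{open} and \eqref{gysin}.

(3) Put $\NS=\NS(\widetilde X)\otimes\bq$. By (2) and the hard Lefschetz theorem, $\dim\Ta^2(\widetilde X)=\dim\NS$. So it suffices to show that a class $y\in\NS$ orthogonal to all the listed 1-cycles is zero.

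By (2), $y\cdot y'\cdot B_i=0$ for every $y'\in\NS$. Take $y'$ ample, and then $y'=y$. The Hodge index theorem shows that $y$ vanishes in the rational cohomology of the normalization of each $B_i$. It therefore vanishes on $\bigcup B_i$, since a closed subvariety of $\widetilde X$ and its resolution have the same restriction kernel \cite[Prop.~8.2.7]{Deligne74}. Thus $y$ is represented by a form $\eta$ with compact support in $X$, and $\int_C\eta=y\cdot\overline C=0$ for all special curves.

Proposition \ref{detect}(ii) gives $y|_X=0$, so $y=\sum n_i[B_i]$. This divisor is exceptional over the Satake compactification and has degree zero on every contracted curve. The negativity lemma \cite[Lemma 3.39]{KollarMori}, applied to both signs, gives $y=0$.

(4) Apply (3) to the closure of a curve and restrict to $X$. The boundary terms disappear. The coefficients can be taken rational because all the classes are rational.
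\end{proof}

\begin{remark}
Weissauer proved that divisors span $\cH^{1,1}$ (see \cite[\S4]{HH12}). With this, part (1) gives $\cS=\cH^{1,1}$, which is \cite[Thm.~2]{Qiu}. We do not use either statement.
\end{remark}

\section{Split divisors}\label{s1}

We prove Proposition \ref{split} after two lemmas.

\begin{lemma}\label{average}
Let $Z$ be a nonzero effective divisor on $X_\Gamma$ and $S$ a finite set of primes. The $G(\ba_f^S)$-module generated by $[Z]$ contains $\kappa$.
\end{lemma}

\begin{proof}
The Satake boundary has codimension two. So the degree of a divisor with respect to the Hodge bundle depends only on its class. Divided by the degree of the 3-fold, it is an invariant linear form on our module, and it is positive on $[Z]$. The module is admissible and unitary, so it contains a nonzero invariant vector.

This vector is also fixed by an open subgroup of $G(\bq_S)$. By weak approximation, its harmonic representative is invariant under a dense subgroup of $G(\br)$. It is therefore a multiple of $\kappa$.
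\end{proof}

\begin{lemma}\label{symbol}
For each $\tau$ in \eqref{decomp}, some element of $\cS_s$ has a nonzero component in $\cR_\tau$.
\end{lemma}

\begin{proof}
Let $f\in S_4(\Gamma_0(N))$ be the newform of $\tau$, so that $N>1$ and $L(f,2)\neq0$. Put
\[
\Gamma=\{\gamma\in G(\bz):\gamma e_1\in\bz e_1+N\bz^4\},\qquad \Gamma'=\Gamma_0(N)\ltimes\Sym_2(\bz)\subset\Gamma,
\]
and regard quotients by these groups as orbifolds. The divisor $Z=\Gamma\Delta$ has a class in $\cS_s^\Gamma$. We construct a linear form on $(\cH^{1,1})^\Gamma$ that factors through $\cR_\tau$ and is nonzero on $[Z]$.

Let $\Sigma=\{\mathbf x+i\mathbf y\in\fH_2:\det\mathbf y=1\}$, and parametrize $\mathbf y$ by $z\in\fH$:
\[
\mathbf y=\frac1{\operatorname{Im}z}\begin{pmatrix}|z|^2&\operatorname{Re}z\\ \operatorname{Re}z&1\end{pmatrix}.
\]
Then $W=\Gamma'\backslash\Sigma$ is a bundle of 3-tori over $\Gamma_0(N)\backslash\fH$. It carries the closed form
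\[
\beta=f(z)\,dz\wedge(dx_{11}-z\,dx_{12})\wedge(dx_{12}-z\,dx_{22}).
\]
Put $\Lambda(\omega)=\int_W\omega\wedge\beta$ for harmonic $\omega$. Integrating in $z$ from a cusp gives an exponentially decreasing primitive of $\beta$ near that cusp. So in all the integrals below, $\beta$ may be replaced by a compactly supported closed form. In particular $\Lambda([Z])=\int_{W\cap Z}\beta$.

(i) \emph{$\Lambda$ factors through $\cR_\tau$.} On $\SL_2(\br)\ltimes\Sym_2(\br)$, the form $\beta$ is a left-invariant form times the automorphic form $\phi_f$ attached to $f$. Integrating first over the tori, we get
\[
\Lambda(\omega)=\int_{\Gamma_0(N)\backslash\SL_2(\br)}\phi_P\,\phi_f,
\]
where $\phi_P$ is the constant term of a coefficient $\phi$ of $\omega$. This vanishes if $\omega$ is cuspidal or $\omega=\kappa$. Suppose $\omega\in\cR_{\tau'}^\Gamma$. On $\GL_2(\ba)$ both factors are invariant under $K_0(N)$, whose determinant is all of $\widehat\bz^\times$. So the integral is an adelic Petersson pairing of $\tau'$ with $\tau\cong\tau^\vee$, and it vanishes unless $\tau'=\tau$.

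(ii) \emph{$\Sigma\cap Z=\Gamma'(\Sigma\cap\Delta)$.} A translate $\gamma\Delta$ with $\gamma\in\Gamma$ has an integral Humbert equation
\[
a\det\mathbf z+b_1z_{11}+b_2z_{12}+b_3z_{22}+c=0,\qquad b_2^2-4b_1b_3+4ac=1.
\]
If $a\neq0$, this reads $\det(\mathbf z+\mathbf b)=-1/(4a^2)$ with $\mathbf b$ real symmetric. It has no solution on $\Sigma$, because $|\det(\mathbf z+\mathbf b)|\geq\det\mathbf y$. If $a=0$, the binary form $(b_1,b_2,b_3)$ has discriminant one and is equivalent to $(0,1,0)$. Hence $\gamma\Delta=p\Delta$ with $p\in\SL_2(\bz)\ltimes\Sym_2(\bz)$.

Now $p^{-1}\gamma$ permutes the two planes $\langle e_j,f_j\rangle$. After multiplying $p$ on the right by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in\SL_2(\bz)$ if necessary, it preserves each of them. Modulo $N$, the vector $p^{-1}e_1$ then lies in $\langle e_1,f_1\rangle\cap\langle e_1,e_2\rangle=\langle e_1\rangle$. So $p\in\Gamma'$.

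(iii) By (ii), $W\cap Z$ is the product of the ray $z\in i\br_+$ with the torus $x_{12}=0$, and the intersection is transverse. Therefore
\[
\Lambda([Z])=\pm\int_0^{i\infty}f(z)\,z\,dz=\mp\frac{L(f,2)}{4\pi^2}\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
A split divisor is a finite image of a product of two open modular curves. On this product $\kappa$ is a sum of 2-forms pulled back from the factors, so it is exact. By \eqref{period} and Stokes' theorem,
\begin{equation}\label{orth}
\cS_s\perp\cH^{1,1}_!.
\end{equation}
Hence $\cS_s\subset\bc\kappa\oplus\bigoplus\cR_\tau$. The summands are irreducible and pairwise non-isomorphic. By Lemmas \ref{average} and \ref{symbol}, $\cS_s$ contains each of them.
\end{proof}

\section{Periods on divisors and periods on curves}\label{s2}

Proposition \ref{transfer} rests on the following identity, which holds because $V$ has only three positive directions.

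\begin{lemma}\label{gram}
At each point of $\fH_2$, every coefficient of $\KM$ is a sum $\sum R_{jk}\psi_{jk}$ with $\psi_{jk}$ in the Fock model.
\end{lemma}

\begin{proof}
Put $z_j=(z_{1j},z_{2j},z_{3j})$. For each $\mu$, the two factors in \eqref{fock} with that index multiply to a 2-form whose coefficients are the coordinates of the cross product $z_1\times z_2$. So a coefficient of $\KM$ is a multiple of
\[
\det(a,z_1,z_2)\det(b,z_1,z_2)=\det\begin{pmatrix}a\cdot b&a\cdot z_1&a\cdot z_2\\ z_1\cdot b&z_1\cdot z_1&z_1\cdot z_2\\ z_2\cdot b&z_2\cdot z_1&z_2\cdot z_2\end{pmatrix}
\]
for basis vectors $a,b$ of $\bc^3$. Every term of the last determinant contains a factor $z_j\cdot z_k$. On polynomials in the $z_{\alpha j}$ alone, $R_{jk}$ is multiplication by $z_j\cdot z_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
By hypothesis, the coefficient \eqref{coefficient} vanishes for every singular $T$ and every $\varphi$. A translate of $F_\varphi$ by the metaplectic cover of $\Sp_4(\bz)$ is again of the form $F_{\varphi'}$. Hence $F=F_\varphi$ is a cusp form.

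Cusp forms decrease rapidly, while theta series and their derivatives have moderate growth. So we may integrate by parts in the Petersson product. As $F$ is holomorphic,
\[
\langle\theta(R_{jk}\psi\otimes\varphi),F\rangle=-\langle\theta(\psi\otimes\varphi),\overline{R_{jk}}F\rangle=0.
\]
By Lemma \ref{gram}, the 4-form $\langle\theta(\KM\otimes\varphi),F\rangle$ is identically zero. Since $\eta$ has compact support, Fubini's theorem gives
\[
\langle F,F\rangle=\int_{X_\Gamma}\langle\theta(\KM\otimes\varphi),F\rangle\wedge\eta=0.
\]
Thus \eqref{coefficient} vanishes for all $T$ and $\varphi$.

It remains to isolate one curve $C$. Let $v$ be a basis of the plane that defines it, with Gram matrix $T$, and let $K$ be the closure of $\Gamma$ in $G(\ba_f)$. The orbit $Kv$ is compact and open in the set of adelic pairs with Gram matrix $T$. Choose a $K$-invariant $\varphi$ whose restriction to that set is the characteristic function of $Kv$.

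The stabilizer $G_v$ is the norm one group of an indefinite quaternion algebra, so $\HH^1(\bq,G_v)$ is trivial. A rational point of $Kv$ is therefore $gv$ with $g\in G(\bq)\cap KG_v(\ba_f)$. Strong approximation for $G_v$ gives $g\in\Gamma G_v(\bq)$. So \eqref{coefficient} has the single term $\int_{\Gamma_v\backslash D_v}\eta$, which is a positive multiple of $\int_C\eta$.
\end{proof}

\section{Nonvanishing periods on curves}\label{s3}

We prove Proposition \ref{detect} by means of the restriction map $r$ of Section \ref{curves}.

\subsection{Restriction to products of modular curves}

\begin{proof}[Proof of Proposition \ref{detect}(i)]
Let $x\in\cT$ and $g\in G(\bq)$. The Tate class $r(gx)$ is algebraic, hence of type $(1,1)$. So the holomorphic form $x^{2,0}$ restricts to zero on every $G(\bq)$-translate of $\Delta$, and by density on every $G(\br)$-translate. The isotropy group $\mathrm U(2)$ of a point acts irreducibly on the second exterior power of the holomorphic tangent space. Hence $x^{2,0}=0$. In the same way $x^{0,2}=0$.
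\end{proof}

\begin{lemma}\label{inject}
Let $y\in\cH_!^{1,1}$ and let $S$ be a finite set of primes. If $r(gy)=0$ for all $g\in G(\ba_f^S)$, then $y=0$.
\end{lemma}

\begin{proof}
Choose a neat principal level $\Gamma$ for $y$, and let $Z$ be the image of $\Delta$ in $X_\Gamma$. Let $g\in G(\ba_f^S)$. The $S$-component of any $\gamma\in\Gamma$ fixes $y$, so $r(\gamma gy)=0$. Thus, at a level where $gy$ is defined, it vanishes on each product of curves lying over $Z$. The projection formula gives $gy\cup[Z]=0$, that is, $y\cup g^{-1}[Z]=0$.

By Lemma \ref{average}, $y\cup\kappa=0$. Pairing with a compactly supported representative of $\bar y$ gives $(y,y)=0$. Also $(y,\kappa)=0$ by \eqref{orth}. Hence $y=0$.
\end{proof}

\subsection{Reduction to CM forms}

For a number field $E$, let $\cE_E\subset\cE$ be the image of the sum of those $\sigma_f\otimes\rho_\sigma$ that have CM in $E$.

\begin{lemma}\label{cm}
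Let $x$ be as in Proposition \ref{detect}(ii). There is a number field $E$ such that $r(gx)\in\cE_E\otimes\cE$ for all $g\in G(\ba_f)$.
\end{lemma}

\begin{proof}
Pass to a principal level and extend $x$ by zero to the other components of $\mkf$. Choose a finite Galois extension $E/\bq$ such that $\Gal(\bbq/E)$ fixes $x$. It fixes every $gx$, because Hecke translations are defined over $\bq$. At a principal level, the Shimura variety of $\GL_2\times_{\det}\GL_2\subset\GSp_4$ is open and closed in $Y\times Y$. Restrict $gx$ to it and extend by zero. We obtain a $\Gal(\bbq/E)$-invariant class
\[
\xi\in\HH^1_!(Y)\otimes\HH^1_!(Y)(1)
\]
that equals $r(gx)$ on the neutral component.

For a locally constant function $u$ on $Y$, put $I_u(a\otimes b)=\int_Yu\,a\wedge b$, normalized by the volume. If $h\in\GL_2(\ba_f)^2$, then $I_u(h\xi)$ is a combination of integrals of $\eta$ over special curves. So $I_u$ vanishes on the $\GL_2(\ba_f)^2$-module generated by $\xi$.

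Suppose that $\xi$ has a nonzero $(\sigma,\sigma')$-component, where $\sigma$ does not have CM in $E$. By Schur's lemma,
\[
L=(\rho_\sigma\otimes\rho_{\sigma'}(1))^{\Gal(\bbq/E)}
\]
is a line. The module generated by $\xi$ therefore contains $\sigma_f\otimes\sigma'_f\otimes L$. The group $\Gal(E/\bq)$ acts on $L$ by a character $\chi$, so $\rho_{\sigma'}\cong\rho_\sigma^\vee(-1)\otimes\chi$.

By the Kronecker--Weber theorem, there is a character $u$ of $\pi_0(Y)=\widehat\bz^\times$ on which the Galois group acts by $\chi^{-1}$. Multiplication by $u$ carries the $\sigma'$-summand of $\HH^1_!(Y)$ onto the Poincar\'e dual of the $\sigma$-summand. So $I_u$ pairs these two summands perfectly. It is equivariant up to characters, and hence is the tensor product of a pairing on $\sigma_f\times\sigma'_f$ and one on $\rho_\sigma\times\rho_{\sigma'}$. The second pairing identifies $\rho_\sigma\otimes\rho_{\sigma'}$ with $\mathrm{End}(\rho_\sigma)$, the line $L$ with the scalars, and itself with the trace. Thus $I_u$ is nonzero on $\sigma_f\otimes\sigma'_f\otimes L$, a contradiction.
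\end{proof}

\subsection{Exclusion of CM forms}

\begin{proof}[Proof of Proposition \ref{detect}(ii)]
Suppose $x\neq0$. Let $\cV\subset\cH_!^{1,1}$ be the $G(\ba_f)$-module that it generates, and take $E$ as in Lemma \ref{cm}.

For $m\in\bq^\times$, let $a_m:\cE\to\bc$ be the $m$-th Fourier coefficient. Holomorphic forms have only positive indices and antiholomorphic forms only negative ones. Put $\nu(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. Then $a_m\circ\nu(b)=\psi(mb)\,a_m$ for a standard character $\psi$ of $\ba_f$. By Lemma \ref{inject}, there is $y\in\cV$ with $r(y)\neq0$. Since $r(y)$ has type $(1,1)$,
\begin{equation}\label{signs}
(a_m\otimes a_n)(r(y))\neq0\quad\text{for some }m,n\text{ with }mn<0.
\end{equation}

Let $S$ be a finite set containing the primes that ramify in $E$ or occur in $m$ or $n$. For each imaginary quadratic field $k\subset E$, the product formula gives
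\[
\chi_{k,S}(m)=\operatorname{sgn}m,\qquad \chi_{k,S}(n)=\operatorname{sgn}n,
\]
and these values are opposite. Choose compact open neighborhoods $U$ of $m$ and $U'$ of $n$ in $\bq_S^\times$ on which all these characters are constant. Put
\[
\Pi_U=\int_{\bq_S}\phi_U(b)\,\nu(b)\,db,
\]
where $\phi_U$ is the Schwartz function with $\int\phi_U(b)\psi(tb)\,db=\mathbf 1_U(t)$. Define $\Pi_{U'}$ likewise. Then $a_m\Pi_U=a_m$ and $a_n\Pi_{U'}=a_n$. We write $\Pi^1$ and $\Pi^2$ for these operators acting on $\cV$ through the two factors of $\SL_2\times\SL_2$.

(i) Suppose $\sigma\cong\sigma\otimes\chi_k$ with $k\subset E$. By uniqueness of the Whittaker model of $\sigma_S$, multiplication by $\chi_{k,S}\circ\det$ preserves that model. This involution commutes with $\SL_2(\bq_S)$. In the Kirillov model it is multiplication by $\chi_{k,S}$, while $\Pi_U$ and $\Pi_{U'}$ are multiplication by $\mathbf 1_U$ and $\mathbf 1_{U'}$. So these two operators factor through opposite eigenspaces of the involution. Therefore
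\[
\Pi_U\,s\,\Pi_{U'}=0\quad\text{on }\cE_E,\qquad s\in\SL_2(\bq_S).
\]

(ii) By Lemma \ref{cm}, the operator $\Pi^1_U\,(s,1)\,\Pi^1_{U'}$ maps $\cV$ into the kernel of $r$. It commutes with $G(\ba_f^S)$, so it is zero on $\cV$ by Lemma \ref{inject}.

(iii) The stabilizer $Q$ of $e_1$ in $G(\bq_S)$ centralizes the transvections $(\nu(b),1)$. So
\begin{equation}\label{kill}
\Pi^1_U\,g\,\Pi^1_{U'}=0\quad\text{on }\cV
\end{equation}
for all $g\in Q\,(\SL_2(\bq_S)\times1)\,Q$. By Witt's theorem, this set contains every $g$ for which the symplectic product of $e_1$ and $ge_1$ is invertible. It is therefore dense. As $\cV$ is smooth, \eqref{kill} holds for all $g\in G(\bq_S)$.

Take for $g$ the element that interchanges the two factors $\SL_2$. Then \eqref{kill} gives $\Pi^1_U\Pi^2_{U'}=0$ on $\cV$. Hence
\[
(a_m\otimes a_n)(r(y))=(a_m\otimes a_n)\big(r(\Pi^1_U\Pi^2_{U'}y)\big)=0,
\]
which contradicts \eqref{signs}.
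\end{proof}

\end{document}
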